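\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\hh}{\hat{h}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

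\title[Bogomolov and Lang for groups of infinite rank]
{The conjectures of Bogomolov and Lang\\ for groups of infinite rank\\
over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Throughout this note, $K$ is a finitely generated extension of $\QQ$ of
transcendence degree $d$, and $\Bb=(B;\overline H_1,\dots,\overline H_d)$ is a
polarization of $K$ in the sense of \cite{Mo1}. It need not be big. We assume
only that its degree $\deg\Bb=\deg(H_{1,\QQ}\cdots H_{d,\QQ})$ is positive.
Let $A$ be an abelian variety over $\Kb$, with an ample class $H$. The
canonical height $\hh_L=\|\cdot\|_L^2$ of a nef class $L\in\NS(A)_\RR$ is a
positive semidefinite quadratic form on $A(\Kb)_\RR=A(\Kb)\otimes\RR$. For a
subgroup $\Gamma$ of $A(\Kb)$ or of $A(\Kb)_\RR$, with real span $\Gamma_\RR$,
put
\[
 d_L(x,\Gamma)=\inf\{\|x-\gamma\|_L\mid\gamma\in\Gamma_\RR\}.
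\]
For a subvariety $X$ of $A$, let $\nu(L,X)$ be the largest $k$ with
$(L^k\cdot H^{\dim X-k}\cdot X)>0$.

Suppose that the points with $d_H(x,\Gamma)\le\epsilon$ are Zariski dense in
$X$ for each $\epsilon>0$. Moriwaki \cite{Mo2} proved that $X$ is then a
translate of an abelian subvariety, provided that $\Bb$ is big and $\Gamma$
has finite rank. (His Gram determinant is a constant multiple of
$d_H(x,\Gamma)^2$.) Our aim is a theorem with no hypothesis on $\Gamma$.

Call a nef class $L$ \emph{compact on $\Gamma$} if the ball
$\{\gamma\in\Gamma_\RR\mid\|\gamma\|_H\le1\}$ is totally bounded for
$\|\cdot\|_L$. For an abelian subvariety $D$, let $L_{A/D}$ be the largest nef
class on $A/D$ whose pull-back is at most $L$ (Lemma~\ref{lem:quotient}). We
say that $L$ \emph{controls} $\Gamma$ if $L_{A/D}$ is compact on the image of
$\Gamma$ for every $D$. When $A$ is simple, this just means that $L$ is compact
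on $\Gamma$. Set
\[
 e(\Gamma)=\min\{\dim A-\nu(L,A)\mid \text{$L$ controls $\Gamma$}\}.
\]

\begin{Main}\label{thm:A}
Let $\Gamma$ be an arbitrary subgroup of $A(\Kb)$, $X$ a subvariety of $A$,
and $a+C$ the smallest translate of an abelian subvariety containing $X$.
Assume that $\{x\in X(\Kb)\mid d_H(x,\Gamma)\le\epsilon\}$ is Zariski dense in
$X$ for all $\epsilon>0$. Then $\nu(L,X)=\nu(L,C)$ for every nef class $L$
which controls $\Gamma$. In particular,
\[
 \dim C-\dim X\le e(\Gamma).
\]
\end{Main}

A group of finite rank has $e(\Gamma)=0$, and we recover Moriwaki's theorem
(Remark~\ref{rem:moriwaki}). Groups with small $e(\Gamma)$ can be very large.
On a simple abelian variety over $K$ of dimension $g\ge3$ with real
multiplication, Example~\ref{ex:rm} gives a group with $e(\Gamma)\le 1$ and
\[
 \rank(\Gamma\cap A(K'))=\frac1g\rank A(K')
\]
for every finite Galois extension $K'$ of $K$. A subvariety of codimension at
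least two contains only finitely many points sufficiently near this group. The
bound of Theorem~\ref{thm:A} cannot be improved, even for the exact
intersection $X(\Kb)\cap\Gamma$ in a simple abelian variety
(Proposition~\ref{prop:sharp}).

The same proof shows what becomes of Moriwaki's theorem when the ample class is
replaced by any nef real class. The height may then vanish on an infinite
dimensional subspace of $A(\Kb)_\RR$, and subvarieties other than translates of
abelian subvarieties appear in the answer.

\begin{Main}\label{thm:B}
Let $L\in\NS(A)_\RR$ be nef, let $\Gamma$ have finite rank, and let $X$ and
$a+C$ be as above. Then the following are equivalent.
\begin{enumerate}
\item The set $\{x\in X(\Kb)\mid d_L(x,\Gamma)\le\epsilon\}$ is Zariski dense
in $X$ for all $\epsilon>0$.
\item $\nu(L,X)=\nu(L,C)$ and $\inf\{d_L(x,\Gamma)\mid x\in a+C(\Kb)\}=0$.
\end{enumerate}
\end{Main}

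For an ample class and a group of finite rank, the number field case is due to
Poonen \cite{Po} and Zhang \cite{Zh2}. It was extended to semiabelian varieties
by R\'emond \cite{Re1}, and made uniform by Ge \cite{Ge} on the basis of
\cite{GGK}. Liu \cite{Li} treats geometric heights, and \cite{Hu}, \cite{LLY}
treat Bogomolov's conjecture over globally valued fields. In the Zilber--Pink
problem (see \cite{Re3}, \cite{Ha}, \cite{OA}) one enlarges $\Gamma$ by
algebraic subgroups, which gives nothing more on a simple abelian variety.
Kawaguchi and Silverman \cite{KS} determined the algebraic points at which a
nef canonical height vanishes.

Our argument has three ingredients with well-known origins. A suitable quotient
of $A$ is found with Ax's theorem, as in the work of R\'emond and Habegger on
bounded height. Small points are handled by comparing two limit measures,
following Ullmo \cite{Ul} and Zhang \cite{Zh1}; real divisors were used for a
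similar purpose on curves by DeMarco and Mavraki \cite{DM}. Large points are
handled by Vojta's method, and for $d=0$ our Proposition~\ref{prop:large} is
close to R\'emond's inequality for real endomorphisms in \cite{Re3}. The
additional point is that both estimates survive for a degenerate real class,
with constants independent of $\Gamma$. This lets compactness take the place of
finite rank.

\section{Review of heights and of some known theorems}

The polarization makes $K$ a proper adelic curve \cite[\S3.2]{CM1}, and hence
defines a height $h$ on $\PP^N(\Kb)$. We divide all heights by $\deg\Bb$. Then
$h$ extends the Weil height of $\Qb$, and it does not change if $K$ is replaced
by a finite extension with the induced polarization. The archimedean places are
the points of $B(\CC)$ given by embeddings $K\to\CC$. They carry the
probability measure
\[
 \mu=c_1(\overline H_1)\wedge\dots\wedge c_1(\overline H_d)/\deg\Bb .
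\]
Weil's height machine and the canonical heights are available as usual
\cite[\S3]{Mo1}. The map $L\mapsto\hh_L$ extends linearly to $\NS(A)_\RR$,
commutes with pull-back by homomorphisms, and takes nef classes to positive
semidefinite forms. We write $L\le L'$ if $L'-L$ is nef.

\begin{Lemma}\label{lem:big}
Let $L\in\NS(A)_\RR$ be a class, not necessarily nef, whose restriction to a
subvariety $X$ is big. Then there is $c>0$ such that $\hh_H\le c(\hh_L+c)$ on a
non-empty Zariski open subset of $X$.
\end{Lemma}

\begin{proof}
Bigness is an open condition. So there are a rational class $G$ and $\kappa>0$
such that $G|_X$ is big and $G+\kappa H\le L$. A multiple of $G$ is the class
of a symmetric line bundle with a non-zero section on $X$, and $\hh_G$ is
bounded below away from the zeros of that section.
\end{proof}

A sequence in a variety is \emph{generic} if each proper closed subset contains
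only finitely many of its terms. The following form of Zhang's inequality
results from the Hilbert--Samuel formula of \cite{CM2} and the lower bound for
the essential minimum in \cite[\S6.4]{CM1}.

\begin{Theorem}[Chen--Moriwaki]\label{thm:CM}
Let $Y$ be a geometrically integral projective variety of dimension $n$ over
$K$, and $\overline P$ an adelic line bundle on $Y$ with $P$ ample and with
semipositive metrics. Then every generic sequence $(y_k)$ in $Y(\Kb)$ satisfies
\[
 \liminf_{k\to\infty}h_{\overline P}(y_k)\ge
 \frac{(\overline P^{\,n+1}\cdot Y)}{(n+1)(P^n\cdot Y)}.
\]
\end{Theorem}

We shall use it when $Y$ lies in an abelian variety. The canonical metrics of a
symmetric ample line bundle $P$ are semipositive, and their archimedean
curvature forms are translation invariant. Moreover
$(\overline P^{\,n+1}\cdot Y)\ge0$. Indeed, the right hand side above is
bounded below independently of $Y$, and it is multiplied by $k^2$ when $Y$ is
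replaced by $[k](Y)$.

Next we recall the existential closedness of $\Qb$ as a globally valued field,
applied to the extension $\Qb\subseteq\Kb$.

\begin{Theorem}[Szachniewicz \cite{Sz}]\label{thm:Sz}
Let $R\subseteq\Kb$ be a finitely generated $\Qb$-algebra, and let
$z_1,\dots,z_l$ be points of projective spaces, given by homogeneous
coordinates in $R$. Then there is a $\Qb$-algebra homomorphism
$\varphi:R\to\Qb$ such that each point $\varphi(z_j)$ is defined and
$|h(\varphi(z_j))-h(z_j)|\le1$.
\end{Theorem}

Finally we need a special case of the generalized Vojta inequality of
\cite{Re2}; see also \cite[Theorem~1.1]{Di}.

\begin{Theorem}[R\'emond]\label{thm:Re}
Let $X\subseteq\PP^N$ be a subvariety of positive dimension over $\Qb$. Let
$m\ge2$ and $t,\theta,J,\delta\ge1$ be integers. There are constants
$c_1,c_2\ge1$ with the property below. The constant $c_1$ depends only on $N$,
$\deg X$, $m$, $t$, $\theta$. The constant $c_2$ depends only on these numbers,
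on $J$ and $\delta$, and on an upper bound for the height of the Chow form of
$X$.

Let $w=(w_1,\dots,w_m)$ be positive integers and $x\in X^m(\Qb)$. Let $\MM$ be
a nef line bundle on $X^m$ with a section $\sigma$ such that $\sigma(x)\ne0$,
and let $e_1,\dots,e_J$ be sections generating $\OO(tw)\otimes\MM^{-1}$.
Assume:
\begin{enumerate}
\item[(a)] The $\sigma e_j$ are given by forms of multidegree $tw$ whose
coefficients, taken together as a projective point, have height at most
$\delta\sum w_i$.
\item[(b)] $(\MM^{\dim Y}\cdot Y)\ge\theta^{-1}\prod w_i^{\dim Y_i}$ for every
subvariety $Y=Y_1\times\dots\times Y_m$ of $X^m$ containing $x$.
\item[(c)] $w_i\ge c_1w_{i+1}$ for $i<m$, and $h(x_i)\ge c_2$ for all $i$.
\end{enumerate}
Then
\[
 \sum w_ih(x_i)\le c_1\Bigl(t\sum w_ih(x_i)-h(e_1(x):\dots:e_J(x))\Bigr).
\]
\end{Theorem}

It will be essential that $c_1$ does not depend on $J$ and $\delta$.

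\section{Nef classes along a subvariety}\label{sec:geometry}

In this section we fix an embedding $\Kb\subseteq\CC$. A class
$L\in\NS(A)_\RR$ is then a hermitian form on $\Lie(A_\CC)$, and it is nef
exactly when the form is positive semidefinite. Let $L$ be nef, with kernel
$W$. For a smooth point $x$ of $X(\CC)$, we regard the tangent space $T_x$ of
$X$ as a subspace of $\Lie(A_\CC)$. Intersection numbers are integrals of
invariant forms, so
\[
 \nu(L,X)=\max_x\dim(T_x+W)-\dim W .
\]
In particular, $L|_X$ is big if and only if $L$ is positive definite on some
$T_x$.

\begin{Lemma}\label{lem:quotient}
Let $\pi:A\to A/D$ be the quotient by an abelian subvariety. The formula
\[
 L_{A/D}(v',v')=\min\{L(v,v)\mid d\pi(v)=v'\}
\]
defines a nef class in $\NS(A/D)_\RR$ with kernel $d\pi(W)$. It is the largest
class whose pull-back is at most $L$.
\end{Lemma}

\begin{proof}
All is linear algebra except that the form belongs to $\NS(A/D)_\RR$. If $L$ is
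rational and ample, the minimum is attained on the Lie algebra of the abelian
subvariety orthogonal to $D$. This subvariety is isogenous to $A/D$ by $\pi$,
so the form is a rational class. The assertion follows for real ample $L$ by
continuity. In general $L_{A/D}$ is the decreasing limit of $(L+tH)_{A/D}$ as
$t\downarrow0$.
\end{proof}

Note that the formation of $L_{A/D}$ is compatible with successive quotients.
For $m\ge2$, let $p_i:A^m\to A$ be the projections, and put
\[
 M_m(L)=\sum_{i=1}^{m-1}(p_i-p_{i+1})^*L .
\]
We call the pair $(X,L)$ \emph{non-degenerate} if $\dim X>0$ and $M_m(L)$ is
big on $X^m$ for some $m\ge2$.

\begin{Proposition}\label{prop:reduction}
Let $a+C$ be the smallest translate of an abelian subvariety containing $X$. If
$\nu(L,X)<\nu(L,C)$, then there is a quotient $\pi:A\to A/D$ such that
$(\pi(X),L_{A/D})$ is non-degenerate.
\end{Proposition}

\begin{proof}
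We use Ax's theorem \cite{Ax} in the following form. Let $U$ be a complex
subspace of $\Lie(A_\CC)$, and $Z$ a connected locally closed complex
submanifold of $A(\CC)$ whose tangent spaces lie in $U$. Let $Y$ be the Zariski
closure of $Z$, and $D$ the abelian subvariety generated by $Y-Y$. Then
\[
 \dim Y\ge\dim Z+\dim\bigl((U+\Lie D)/U\bigr).
\]

We argue by induction on $\dim A$. The hypothesis implies $\dim X>0$. Let $X_0$
be the Zariski open set of smooth points of $X(\CC)$ at which $\dim(T_x+W)$ is
maximal, and put
\[
 U=\bigcap_{x\in X_0}(T_x+W).
\]
For $x\in X_0$ we have $T_x+U=T_x+W$. Hence $k=\dim(T_x\cap U)$ is constant on
$X_0$.

Suppose that $k=0$. Choose $x_1,\dots,x_m\in X_0$, with $m\ge2$, such that
$U=\bigcap_j(T_{x_j}+W)$. If $(v_i)\in\prod T_{x_i}$ is a null vector of
$M_m(L)$, then all differences $v_i-v_j$ lie in $W$. So
$v_i\in T_{x_i}\cap U=0$ for every $i$, and $(X,L)$ is itself non-degenerate.

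Suppose that $k>0$. For each abelian subvariety $D$, the condition
$\Lie D\subseteq T_x+W$ is Zariski closed on $X_0$. There are countably many
$D$, so we can choose $x\in X_0$ satisfying only those of these conditions
which hold on all of $X_0$. Near $x$, the logarithm of $A$ induces a map
$X_0\to\Lie(A_\CC)/U$ of constant rank. Let $Z$ be a small connected piece of
its fiber through $x$. Then $\dim Z=k$. Let $Y$ and $D\ne0$ be as in Ax's
theorem. Since $x\in Y\subseteq X\cap(x+D)$, we get
\[
 \dim(T_x\cap\Lie D)\ge\dim Y\ge k+\dim\bigl((U+\Lie D)/U\bigr).
\]
The kernel of $T_x\cap\Lie D\to(U+\Lie D)/U$ has dimension at most $k$, so this
map is surjective. Therefore $\Lie D\subseteq T_x+U=T_x+W$. By the choice of
$x$, the same inclusion holds at every point of $X_0$.

Now
\[
 \nu(L,C)-\nu(L,X)=\dim(\Lie C+W)-\dim(T_x+W)\qquad(x\in X_0),
\]
and both spaces on the right contain $\Lie D$. By Lemma~\ref{lem:quotient} and
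generic smoothness, this difference is unchanged when we pass to $A/D$ and
$L_{A/D}$. We conclude by the induction hypothesis.
\end{proof}

\begin{Remark}\label{rem:simple}
If $(X,L)$ is non-degenerate, then $L|_X$ is big: evaluate $M_m(L)$ on vectors
with only one non-zero component. Hence, for simple $A$ and $\dim X>0$, the
proposition gives $\nu(L,X)=\min\{\dim X,\nu(L,A)\}$. It also shows that
$(X,L)$ is non-degenerate whenever $0<\dim X<\nu(L,A)$.
\end{Remark}

\section{Small points and large points with respect to a nef class}
\label{sec:estimates}

In this section $(X,L)$ is non-degenerate, and $M_m(L)$ is big on $X^m$. After
replacing $H$ by a multiple, we assume that $2L\le H$ and that $H$ is the class
of a symmetric line bundle $\OO(1)$ giving a projectively normal embedding
$A\subseteq\PP^N$. On any power of $A$, we write $\HH=\sum p_i^*H$.

\begin{Proposition}\label{prop:small}
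There are $c\ge1$ and a proper closed subset $Z$ of $X^{2m}$ such that
\[
 \sum_{i=1}^{2m-1}\|x_i-x_{i+1}\|_L^2\ge c^{-1}(1+\|x_1\|_H)^2
\]
for all $(x_1,\dots,x_{2m})\in X^{2m}(\Kb)$ outside $Z$.
\end{Proposition}

\begin{proof}
Put $Y=X^{2m}$, $n=\dim Y$, and
\[
 M=M_{2m}(L),\qquad M'=M-(p_m-p_{m+1})^*L .
\]
The class $M'$ is the sum of the pull-backs of $M_m(L)$ from the two factors of
$A^m\times A^m$. So $M'\le M$, and both classes are nef and big on $Y$. By
Lemma~\ref{lem:big}, it suffices to show that $\hh_M$ has a positive lower
bound on a non-empty open subset of $Y$.

Assume the contrary. As $\Kb$ is countable, there is a generic sequence $(y_k)$
in $Y(\Kb)$ with $\hh_M(y_k)\to0$. Then $\hh_{M'}(y_k)\to0$ as well, and
$\hh_{\HH}(y_k)$ is bounded by Lemma~\ref{lem:big}.

Enlarge $K$ so that $A$, $X$ and a basis of $\NS(A^{2m})_\QQ$ consisting of
symmetric ample line bundles are defined over $K$. By linearity, each real
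class $P$ has a canonically metrized representative $\overline P$. Spread out
$Y\subseteq A^{2m}$ over a smooth open subset $B_0$ of $B_\QQ$, and let
$\mathcal Y^\circ$ be the locus where the resulting family is smooth over
$B_0$. The invariant form $\omega_P$ of $P$ on the fibers of
$\mathcal Y^\circ(\CC)\to B_0(\CC)$ varies continuously with the fiber.

\begin{Claim}
Let $O\subseteq\mathcal Y^\circ(\CC)$ be the open set on which
\[
 0<\frac{\omega_{M'}^n}{(M'^{\,n}\cdot Y)}<\frac{\omega_M^n}{(M^n\cdot Y)} .
\]
Then $O$ meets the fiber over any embedding $b:K\to\CC$.
\end{Claim}

On this fiber, choose a smooth point $(x_1,\dots,x_m)$ of $X^m$ at which
$M_m(L)$ is positive definite. Then $L$ is positive definite on $T_{x_m}$.
Consider the point $y=(x_1,\dots,x_m,x_m,\dots,x_m)$ of $Y$. A null vector
$(v_i)$ of $M$ at $y$ has $v_1=\dots=v_m=0$. Its other components are then null
vectors of $L$ in $T_{x_m}$, so they vanish too. Thus $\omega_M^n>0$ at $y$. On
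the other hand, $(0,\dots,0,v,\dots,v)$ is a null vector of $M'$ for each
$v\in T_{x_m}$, so $\omega_{M'}^n=0$ at $y$. The form $\omega_{M'}^n$ is real
analytic and not identically zero on the connected smooth locus of the fiber.
Hence it is positive at points arbitrarily near $y$, which proves the claim.

\medskip
Apply the claim to an embedding in the support of $\mu$, and take a point of
$O$ above it. Choose a smooth function $f\ge0$ with compact support in $O$,
invariant under complex conjugation and positive at this point. For a class $P$
with $(P^n\cdot Y)>0$, set
\[
 I(P)=\frac1{(P^n\cdot Y)}\int_{B_0(\CC)}
 \Bigl(\int_{Y_b(\CC)}f\,\omega_P^n\Bigr)d\mu(b).
\]
Then $I(M')<I(M)$. For $y\in Y(\Kb)$, let $f[y]$ be the $\mu$-integral over $b$
of the mean of $f$ over the conjugates of $y$ in $Y_b(\CC)$. The next claim
gives a contradiction, and so finishes the proof.

\begin{Claim}
For $P=M$ and for $P=M'$, we have $f[y_k]\to I(P)$.
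\end{Claim}

Choose rational ample classes $P_j\ge P$ converging to $P$. Let
$\overline P_j(\lambda f)$ be obtained from $\overline P_j$ by multiplying the
archimedean metrics by $e^{-\lambda f}$. The form $\omega_P$ is positive
definite on the support of $f$, and $\omega_{P_j}\ge\omega_P$. So there is
$\lambda_0>0$ such that $\overline P_j(\lambda f)$ is semipositive for all $j$
and all $|\lambda|\le\lambda_0$. Apply Theorem~\ref{thm:CM} and expand the
intersection number in powers of $\lambda$. The constant term is non-negative,
and the other coefficients are integrals over the support of $f$ which are
bounded in $j$. We obtain
\[
 \liminf_{k\to\infty}\bigl(\hh_{P_j}(y_k)+\lambda f[y_k]\bigr)
 \ge\lambda I(P_j)-c'\lambda^2
\]
with $c'$ independent of $j$ and $\lambda$. Since $\hh_P(y_k)\to0$ and
$\hh_\HH(y_k)$ is bounded, $\limsup_k\hh_{P_j}(y_k)$ tends to $0$ as
$j\to\infty$. Hence $\liminf_k\lambda f[y_k]\ge\lambda I(P)-c'\lambda^2$.
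Letting $\lambda$ tend to $0$ from both sides, we get the claim.
\end{proof}

\begin{Proposition}\label{prop:large}
There are $c\ge1$ and a proper closed subset $Z'$ of $X^m$ with the following
property. Let $x\in X^m(\Kb)$ lie outside $Z'$, and let $a_1,\dots,a_m\ge1$ be
powers of $2$. If $a_i\ge c\,a_{i+1}$ for $i<m$ and $\|x_i\|_H\ge c$ for all
$i$, then
\[
 \sum_{i=1}^{m-1}\|a_ix_i-a_{i+1}x_{i+1}\|_L^2
 \ge c^{-1}\sum_{i=1}^m\|a_ix_i\|_H^2 .
\]
\end{Proposition}

\begin{proof}
We approximate $L$ by a rational class. The approximation is chosen only after
the constant $c_1$ of Theorem~\ref{thm:Re} is known.

\emph{Step 1: the data.}
Choose a rational $\kappa\in(0,1)$ and a rational class $G$ on $A^m$ such that
$G$ is big on $X^m$ and $M_m(L)-\kappa\HH-G$ is ample. Let $s$ be a non-zero
section on $X^m$ of a line bundle whose class is a positive multiple of $G$,
and let $Z'$ be its zero set. Fix an integer $\theta\ge\kappa^{-m\dim X}$, and
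let $c_1$ be the constant of Theorem~\ref{thm:Re} for $t=5$.

Now choose a rational ample class $L'$ with
\[
 L\le L'\le L+\frac1{16c_1}H,
\]
and put $M=M_m(L')$. Then $M-\kappa\HH-G$ is ample. So is $5\HH-M$, because
$M\le M_m(H)\le4\HH$. For a sufficiently divisible $q$, the class $qM$ is
represented by a symmetric line bundle $\MM_1$ generated by sections
$\sigma_1,\dots,\sigma_r$, and $\OO(5q,\dots,5q)\otimes\MM_1^{-1}$ is generated
by sections $e_1,\dots,e_J$. By projective normality, $\sigma_le_j$ is given by
a form $Q_{lj}$ of multidegree $(5q,\dots,5q)$. Likewise the pull-backs of the
coordinates by $[2]$ are given by a system $F$ of quartic forms. If $a_i=2^k$,
the $k$-th iterate $F_{a_i}$ of $F$ represents $[a_i]$.

Let $R\subseteq\Kb$ be a finitely generated $\Qb$-algebra over which all these
data, and the Chow form of $X$, are defined. After localizing $R$, every
specialization $R\to\Qb$ gives an abelian variety with an integral subvariety
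of the same dimension and degree, and preserves the Chow form and the stated
ampleness and generation properties. Nothing so far depends on $x$ or on the
$a_i$.

\emph{Step 2: specialization.}
Let $x$ and $(a_i)$ be given. Write $[a]=[a_1]\times\dots\times[a_m]$,
$w_i=qa_i^2$ and $e=(e_1:\dots:e_J)$. Choose $l$ with $\sigma_l([a]x)\ne0$.
Enlarge $R$ so that $x$ is an $R$-point along which $s$ and $[a]^*\sigma_l$
vanish nowhere. By Theorem~\ref{thm:Sz}, there is a specialization $\varphi$
which changes by at most $1$ the heights of the $x_i$, of $e([a]x)$, of the
Chow form, and of the coefficient vectors of $F$ and of $(Q_{lj})_j$. In the
specialized fiber we verify the hypotheses of Theorem~\ref{thm:Re} for
\[
 \MM=[a]^*\MM_1,\qquad \sigma=[a]^*\sigma_l,
\]
and the sections $[a]^*e_j$ of $\OO(5w)\otimes\MM^{-1}$.

The forms in (a) are $Q_{lj}(F_{a_1},\dots,F_{a_m})$. Let $h_1$ be the height
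of a system of forms, computed with the $\ell^1$-norm of each form at the
archimedean places. Induction on $k$ gives
$h_1(F_{2^k})\le\frac13(4^k-1)h_1(F)$. So the height in (a) is at most
\[
 h_1\bigl((Q_{lj})_j\bigr)+5q\,h_1(F)\sum a_i^2 .
\]
Thus (a) holds with $\delta$ independent of $x$ and $(a_i)$.

For (b), let $Y=\prod Y_i$ contain $\varphi(x)$, and put $u=\dim Y$. The
section $s$ does not vanish identically on $Y$. So $(M-\kappa\HH)|_Y$ is the
sum of an ample class and an effective one. Since $M$ and $\HH$ are nef, we may
replace the factors $M$ by $\kappa\HH$ one at a time, and get
$(M^u\cdot Y)\ge\kappa^u(\HH^u\cdot Y)\ge\theta^{-1}$. The map $[a_i]$ acts on
the homology of degree $2k$ as multiplication by $a_i^{2k}$. Hence
\[
 (\MM^u\cdot Y)=q^u\prod a_i^{2\dim Y_i}\,(M^u\cdot Y)
 \ge\theta^{-1}\prod w_i^{\dim Y_i}.
\]

The constant $c_2$ can be taken independent of $x$ and $(a_i)$. So (c) holds as
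soon as $c$ is large enough.

\emph{Step 3: conclusion.}
Apply Theorem~\ref{thm:Re} and return to heights over $\Kb$. There we have
$h=\hh_H+O(1)$ on $A$ and $h\circ e=5q\hh_\HH-q\hh_M+O(1)$ on $A^m$. With
$\Sigma=\sum\|a_ix_i\|_H^2$, the result is
\[
 \Sigma\le c_1\sum_{i=1}^{m-1}\|a_ix_i-a_{i+1}x_{i+1}\|_{L'}^2+c_3\sum a_i^2,
\]
where $c_3$ is independent of $x$ and $(a_i)$. By the choice of $L'$, replacing
$L'$ by $L$ decreases the first term on the right by at most $\Sigma/4$. The
second term is at most $\Sigma/4$ if $c^2\ge4c_3$. The proposition follows, if
also $c\ge2c_1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and \ref{thm:B}}

\subsection{Preliminary results}

We first combine the two estimates of \S\ref{sec:estimates} by the usual
covering argument of Vojta's method.

\begin{Theorem}\label{thm:key}
Let $(X,L)$ be non-degenerate, and let $H$ and $A\subseteq\PP^N$ be as in
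\S\ref{sec:estimates}. There are $\epsilon>0$ and $c_0\ge1$ such that, for every
finite dimensional subspace $E$ of $A(\Kb)_\RR$, the set
\[
 S=\{x\in X(\Kb)\mid d_L(x,E)\le\epsilon(1+\|x\|_H)\}
\]
lies on a hypersurface of degree at most $c_0^{1+\dim E}$ not containing $X$.
\end{Theorem}

\begin{proof}
Let $c$ be valid for both Propositions~\ref{prop:small} and \ref{prop:large}.
Fix $\epsilon>0$ with $100mc\epsilon^2<1$ and an integer $\ell$ with
$2^\ell\ge c+1$. Choose forms $P$ and $Q$ of multidegree
$(\Delta,\dots,\Delta)$ which vanish on $Z$ and $Z'$, but not on $X^{2m}$ and
$X^m$, respectively. Call a subset of $X(\Kb)$ \emph{thin} if it lies on a
hypersurface of degree $\Delta$ not containing $X$. If
$Q(x_1,\dots,x_{i-1},\cdot)$ is not identically zero on $X^{m-i+1}$, then
\[
 T_i=\{x\in X(\Kb)\mid
 \text{$Q(x_1,\dots,x_{i-1},x,\cdot)$ vanishes on $X^{m-i}$}\}
\]
is thin. The same remark applies to $P$. Choosing the coordinates one after
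another, we see that any set $T\subseteq X(\Kb)$ with $T^{2m}\subseteq Z$ is
thin.

For $x\in S$, define $k(x)\ge0$ by $2^{k(x)}\le1+\|x\|_H<2^{k(x)+1}$, and put
$\tilde x=2^{-k(x)}x\in A(\Kb)_\RR$. Then $\|\tilde x\|_L<2$ and
$d_L(\tilde x,E)\le2\epsilon$. The $L$-ball of radius $2$ in $E$ is covered by
at most $(1+8/\epsilon)^{\dim E}$ balls of radius $\epsilon/2$. So $S$ is the
union of at most this many sets $S'$ satisfying
\[
 \|\tilde x-\tilde y\|_L\le5\epsilon\qquad(x,y\in S').
\]
It is enough to cover each $S'$ by $m(\ell+1)$ thin sets.

Let $S'_k=\{x\in S'\mid k(x)=k\}$. For $x_1,\dots,x_{2m}\in S'_k$ we have
\[
 \sum\|x_i-x_{i+1}\|_L^2\le50m\epsilon^24^k<c^{-1}(1+\|x_1\|_H)^2 .
\]
By Proposition~\ref{prop:small}, $(S'_k)^{2m}\subseteq Z$. Thus $S'_k$ is thin.

Put $k_0=0$. As long as it is possible, choose $x_i\in S'\setminus T_i$ with
$k(x_i)\ge k_{i-1}+\ell$ and with $k_i=k(x_i)$ as small as possible. Suppose
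that we obtain $x_1,\dots,x_m$. This tuple is outside $Z'$, and
Proposition~\ref{prop:large} applies to it with $a_i=2^{k_m-k_i}$. Since
$a_ix_i=2^{k_m}\tilde x_i$ and $\|\tilde x_i\|_H\ge1/2$, it gives
$25m\epsilon^2\ge m/(4c)$, which is false. Hence, for some $i\le m$, no point
$x_i$ can be chosen.

Given $x\in S'$, let $j\le i$ be the largest index with $k_{j-1}\le k(x)$. By
the construction, either $x\in T_j$ or $k(x)<k_{j-1}+\ell$. Therefore $S'$ is
covered by at most $m$ of the sets $T_j$ and $m\ell$ of the sets $S'_k$.
\end{proof}

The next proposition goes in the opposite direction.

\begin{Proposition}\label{prop:dense}
Let $L$ be nef and $\nu(L,X)=\nu(L,A)$. Then
$\{x\in X(\Kb)\mid\|x\|_L\le\epsilon\}$ is Zariski dense in $X$ for all
$\epsilon>0$.
\end{Proposition}

\begin{proof}
Put $r=\nu(L,A)$ and $k=\dim A-r$. If $r=0$, then $L=0$. If $k=0$, then $X=A$,
and we take torsion points. So assume $r,k>0$, and let $X^\circ$ be a non-empty
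open subset of $X$. Cutting $X$ by general hyperplanes, we find an
$r$-dimensional subvariety $Y$ which meets $X^\circ$ and has
$(L^r\cdot Y)>0$. By Lemma~\ref{lem:big}, $\hh_H\le c(\hh_L+c)$ on a non-empty
open subset $Y^\circ$ of $Y\cap X^\circ$.

Let $0<\eta<1/(2c)$. We have $L^{r+1}=0$ and $(L^r\cdot H^k)>0$. So a rational
ample class $M$ close to $L$ satisfies
\[
 k\,(L\cdot H^{k-1}\cdot M^r)<\eta\,(H^k\cdot M^r).
\]
Let $T$ be an irreducible complete intersection of $r$ divisors whose class is
a multiple of $M$. By Siu's inequality \cite[Theorem~2.2.15]{La}, $\eta H-L$ is
big on $T$. Hence $\hh_L\le\eta\hh_H+c'$ on a non-empty open subset $T^\circ$
of $T$, by Lemma~\ref{lem:big}.

For $n\ge1$, every translate of $T$ meets $[n](Y)$, since their intersection
number is positive. So the morphism $Y\times T\to A$, $(y,z)\mapsto ny-z$, is
surjective. The image of $Y^\circ\times T^\circ$ contains a non-empty open set,
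and therefore a torsion point. For the corresponding $y\in Y^\circ$,
\[
 \hh_L(y)\le\eta\hh_H(y)+c'/n^2\le\eta c(\hh_L(y)+c)+c'/n^2 .
\]
Thus $\hh_L(y)\le2\eta c^2+2c'/n^2$. Take first $\eta$ small and then $n$
large.
\end{proof}

\subsection{Proof}

We begin with Theorem~\ref{thm:A}. Suppose that $L$ controls $\Gamma$ and
$\nu(L,X)<\nu(L,C)$. Let $\pi:A\to A/D$ be given by
Proposition~\ref{prop:reduction}. The map $\pi$ is Lipschitz for the seminorms
of ample classes, so the density hypothesis passes to $\pi(X)$ and
$\pi(\Gamma)$. We may therefore assume that $(X,L)$ is non-degenerate and that
$L$ is compact on $\Gamma$. Normalize $H$ as in \S\ref{sec:estimates}, and let
$\epsilon\le1$ be as in Theorem~\ref{thm:key}.

By compactness, there is a finite dimensional subspace $E$ of $\Gamma_\RR$ with
\[
 d_L(\gamma,E)\le\frac\epsilon4\|\gamma\|_H\qquad(\gamma\in\Gamma_\RR).
\]
If $x\in X(\Kb)$ and $\gamma\in\Gamma_\RR$ satisfy
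$\|x-\gamma\|_H\le\epsilon/2$, then $\|\gamma\|_H\le1+\|x\|_H$, and
\[
 d_L(x,E)\le\frac\epsilon2+\frac\epsilon4(1+\|x\|_H)\le\epsilon(1+\|x\|_H).
\]
By Theorem~\ref{thm:key} these points are not Zariski dense in $X$, which is a
contradiction. Thus $\nu(L,X)=\nu(L,C)$ for every $L$ controlling $\Gamma$. The
kernel of $L$ has dimension $\dim A-\nu(L,A)$, so
\[
 \dim X\ge\nu(L,C)\ge\dim C-(\dim A-\nu(L,A)).
\]
This proves Theorem~\ref{thm:A}.

\medskip
Next we prove Theorem~\ref{thm:B}. Assume (1). The infimum in (2) is clearly
zero. If $\nu(L,X)<\nu(L,C)$, take $\pi$ as in
Proposition~\ref{prop:reduction}. Since $\|\pi(v)\|_{L_{A/D}}\le\|v\|_L$, the
property (1) holds for $\pi(X)$, $L_{A/D}$ and $\pi(\Gamma)$. This contradicts
Theorem~\ref{thm:key}.

Assume (2), and let $\epsilon>0$. Choose $b\in a+C(\Kb)$ with
$d_L(b,\Gamma)\le\epsilon/2$. Apply Proposition~\ref{prop:dense} to the
subvariety $X-b$ of $C$ and the class $L|_C$. It shows that the points with
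$\|x-b\|_L\le\epsilon/2$ are Zariski dense in $X$. Hence (1) holds. \qed

\begin{Remark}\label{rem:moriwaki}
Let $\Bb$ be big, $L$ ample and $\Gamma$ of finite rank. The first condition in
(2) says that $X=a+C$. By Northcott's theorem \cite[Theorem~4.3]{Mo1}, an ample
canonical height is definite on $(A/C)(\Kb)_\RR$. So the second condition says
that $a$ can be chosen in the division group of $\Gamma$. This is the full
statement of \cite[Theorem~A]{Mo2}.

Our assumption $\deg\Bb>0$ is necessary. For a polarization of degree zero, all
$\Qb$-points have height zero. A curve of genus two over $\Qb$ in its Jacobian
then violates both theorems, with $\Gamma=0$.
\end{Remark}

\subsection{An example and the sharpness of Theorem~\ref{thm:A}}

\begin{Example}\label{ex:rm}
Let $\Bb$ be big. Let $A$ have dimension $g\ge3$, and let
$F=\End(A)\otimes\QQ$ be a totally real field of degree $g$, so that $A$ is
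simple. Assume that $A$, $H$ and the endomorphisms are defined over $K$. Take a
primitive idempotent $p$ of $F\otimes\RR=\RR^g$. The class $L=(1-p)^*H$ is nef,
with $\nu(L,A)=g-1$ and $\|v\|_L=\|(1-p)v\|_H$.

Write $A(\Kb)\otimes\QQ=\bigoplus_{j\ge1}V_j$ as the sum of its isotypic
components under $\operatorname{Gal}(\Kb/K)$. The $V_j$ are $F$-vector spaces,
of finite dimension by the Mordell--Weil--N\'eron theorem. They are mutually
orthogonal for the Galois invariant forms $\hh_H$ and $\hh_L$. Let $\Lambda_j$
be the $\QQ$-span of an $F$-basis of $V_j$. Then $p$ is injective on
$\Lambda_j\otimes\RR$. So, if $\alpha_j\in F^\times$ is close enough to $p$, we
have $\|v\|_L\le j^{-1}\|v\|_H$ on $\alpha_j\Lambda_j\otimes\RR$.

Let $\Gamma\subseteq A(\Kb)$ be the inverse image of
$\bigoplus_j\alpha_j\Lambda_j$. By orthogonality $L$ is compact on $\Gamma$, so
$e(\Gamma)\le1$. For a finite Galois extension $K'$ of $K$, the space
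$A(K')\otimes\QQ$ is a sum of some of the $V_j$. This gives the rank formula in
the introduction.

Now let $X$ have codimension at least two. The Zariski closures of the sets
$\{x\in X(\Kb)\mid d_H(x,\Gamma)\le\epsilon\}$ become stationary as $\epsilon$
decreases, and Theorem~\ref{thm:A} applies to each component of the limit. No
component can have positive dimension. So these sets are finite for small
$\epsilon$.
\end{Example}

Let $A$ be simple and $0<\dim X<\dim A$. If $\dim X<\nu(L,A)$, then
Theorem~\ref{thm:A} excludes density for every group controlled by $L$. The
converse holds for each individual pair $(X,L)$.

\begin{Proposition}\label{prop:sharp}
Let $A$ be simple, $0<\dim X<\dim A$, and let $L$ be nef with
$\nu(L,A)\le\dim X$. Then there is a subgroup $\Gamma$ of $A(\Kb)$, controlled
by $L$, such that $X(\Kb)\cap\Gamma$ is Zariski dense in $X$.
\end{Proposition}

\begin{proof}
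By Remark~\ref{rem:simple} and Proposition~\ref{prop:dense}, there is a generic
sequence $(x_i)$ in $X(\Kb)$ with $\|x_i\|_L\le2^{-i}$. Put
$u_i=x_i/(1+\|x_i\|_H)$. The pair $(X,H)$ is non-degenerate. So
Theorem~\ref{thm:key} gives $\epsilon>0$ with
$\liminf_id_H(u_i,E)\ge\epsilon$ for every finite dimensional $E$.

Pass to a subsequence converging weakly to a vector $w$ in the Hilbert space
associated with $(A(\Kb)_\RR,\|\cdot\|_H)$. Let $z_i$ be the orthogonal
projection of $u_i$ to $w^\perp$. Then $z_i\to0$ weakly. Moreover
$\liminf\|z_i\|_H\ge\epsilon$, because $w$ is a limit of elements of
$A(\Kb)_\RR$. Passing to a further subsequence, we may assume that
\[
 \|z_i\|_H\ge\epsilon/2\quad\text{and}\quad
 \sum_{i\ne j}|\langle z_i,z_j\rangle_H|\le\epsilon^2/8 .
\]
Then every finite real combination satisfies
\[
 \Bigl\|\sum t_iu_i\Bigr\|_H^2\ge\Bigl\|\sum t_iz_i\Bigr\|_H^2
 \ge\frac{\epsilon^2}{8}\max_it_i^2 .
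\]
Since $\sum\|u_i\|_L<\infty$, the class $L$ is compact on the group generated by
the remaining $x_i$. This group has the required properties.
\end{proof}

\begin{Remark}
If $A$ has Picard number one, every nef class is zero or ample. In that case
our theorems extend \cite{Mo2} only by the weaker assumption on the
polarization. For such an $A$ and a big polarization, we obtain nothing about
groups of infinite rank. We also obtain no bound for the heights of the
exceptional points: Theorem~\ref{thm:key} bounds only the degree of a
hypersurface containing them.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{Some topics in differential algebraic geometry I:
Analytic subgroups of algebraic groups}, Amer. J. Math. 94 (1972), 1195--1204.

\bibitem{CM1} H. Chen and A. Moriwaki, \emph{Arakelov geometry over adelic
curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem{CM2} H. Chen and A. Moriwaki, \emph{Positivity in Arakelov geometry
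over adelic curves: Hilbert--Samuel formula and equidistribution theorem},
Progr. Math. 355, Birkh\"auser, 2024.

\bibitem{DM} L. DeMarco and N. M. Mavraki, \emph{Elliptic surfaces and
intersections of adelic $\RR$-divisors}, J. Eur. Math. Soc. 26 (2024).

\bibitem{Di} G. A. Dill, \emph{Generalized Vojta--R\'emond inequality}, Int. J.
Number Theory 16 (2020), 107--120.

\bibitem{GGK} Z. Gao, T. Ge and L. K\"uhne, \emph{The uniform Mordell--Lang
conjecture}, arXiv:2105.15085.

\bibitem{Ge} T. Ge, \emph{Uniform Mordell--Lang plus Bogomolov},
arXiv:2202.02497.

\bibitem{Ha} P. Habegger, \emph{Intersecting subvarieties of abelian varieties
with algebraic subgroups of complementary dimension}, Invent. Math. 176 (2009),
405--447.

\bibitem{Hu} N. Hultberg, \emph{New gap principle for semiabelian varieties
using globally valued fields}, arXiv:2601.04972.

\bibitem{KS} S. Kawaguchi and J. H. Silverman, \emph{Dynamical canonical
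heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical
heights on abelian varieties}, Trans. Amer. Math. Soc. 368 (2016), 5009--5035.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{LLY} A. Lin, F. Lu and J. W. Yap, \emph{Uniform height gaps in
arbitrary characteristics}, arXiv:2610.11905.

\bibitem{Li} L. Liu, \emph{Mordell--Lang plus geometric Bogomolov},
arXiv:2609.38001.

\bibitem{Mo1} A. Moriwaki, \emph{Arithmetic height functions over finitely
generated fields}, Invent. Math. 140 (2000), 101--142.

\bibitem{Mo2} A. Moriwaki, \emph{A generalization of conjectures of Bogomolov
and Lang over finitely generated fields}, arXiv:math/9908092; Duke Math. J. 107
(2001), 85--102.

\bibitem{OA} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint,
September 2026.

\bibitem{Po} B. Poonen, \emph{Mordell--Lang plus Bogomolov}, Invent. Math. 137
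(1999), 413--425.

\bibitem{Re1} G. R\'emond, \emph{Approximation diophantienne sur les
vari\'et\'es semi-ab\'eliennes}, Ann. Sci. \'Ecole Norm. Sup. (4) 36 (2003),
191--212.

\bibitem{Re2} G. R\'emond, \emph{In\'egalit\'e de Vojta g\'en\'eralis\'ee},
Bull. Soc. Math. France 133 (2005), 459--495.

\bibitem{Re3} G. R\'emond, \emph{Intersection de sous-groupes et de
sous-vari\'et\'es II}, J. Inst. Math. Jussieu 6 (2007), 317--348.

\bibitem{Sz} M. Szachniewicz, \emph{Existential closedness of $\Qb$ as a
globally valued field via Arakelov geometry}, arXiv:2306.06275.

\bibitem{Ul} E. Ullmo, \emph{Positivit\'e et discr\'etion des points
alg\'ebriques des courbes}, Ann. of Math. (2) 147 (1998), 167--179.

\bibitem{Zh1} S. Zhang, \emph{Equidistribution of small points on abelian
varieties}, Ann. of Math. (2) 147 (1998), 159--165.

\bibitem{Zh2} S. Zhang, \emph{Distribution of almost division points}, Duke
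Math. J. 103 (2000), 39--46.

\end{thebibliography}

\end{document}
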